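\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\ground}{\mathbf{V}}
\newcommand{\gen}{\mathbf{G}}
\DeclareMathOperator{\supp}{supp}
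\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Projectively universal metrizable groups of uncountable weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine for which cardinals $\kappa$ some completely metrizable group of weight $\kappa$ has all completely metrizable groups of weight at most $\kappa$ as quotients. Such a group exists for every $\kappa\ge 2^{\aleph_0}$, whereas for $\kappa=\aleph_1$ its existence is independent of ZFC.
\end{abstract}

\maketitle

\section*{Introduction}

A member of a class of topological groups is called \emph{projectively universal} (also surjectively universal, or co-universal) if every member of the class is one of its quotients. Shakhmatov, Pelant and Watson \cite{SPW} constructed such a group among the complete metric Abelian groups of any given weight. Graev metrics yield the same result for groups with an invariant metric, and Megrelishvili and Shlossberg \cite{MS} treat the non-archimedean groups of this kind, again in every weight. Without invariance, much less is known. Kechris asked whether there is a projectively universal Polish group (see \cite[Problem 2.10]{Kec} and \cite[1.4.2]{BK}), and Ding \cite{Ding} answered in the affirmative using the metrics on free groups introduced in \cite{DG}. Pestov and Uspenskij \cite{PU} then found a projectively universal countable metrizable group, whose completion is projectively universal among Polish groups. For completely metrizable groups of uncountable weight the problem has, to the best of our knowledge, remained open.

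In this paper we solve it. We attach to each infinite cardinal $\kappa$ a cardinal $\theta(\kappa)\le 2^{\aleph_0}$, defined purely in terms of functions $\omega\to\omega$, and prove in Theorem \ref{thm:main} that
\[
 \max\{\kappa,\theta(\kappa)\}
\]
is the least weight of a completely metrizable group which has all completely metrizable groups of weight at most $\kappa$ as quotients. It follows that a projectively universal group of weight $\kappa$ exists whenever $\kappa<\frb$ or $\kappa\ge\frd$, where $\frb$ and $\frd$ are the bounding and the dominating number. In particular, it exists for every $\kappa\ge2^{\aleph_0}$, with no assumption on cardinal arithmetic. In the last section we show that both answers occur for $\frb\le\kappa<\frd$. After adding many Cohen reals there is no projectively universal group in any uncountable weight below the continuum. On the other hand, we construct a model with $\frb=\aleph_1$ and $\frd=\aleph_2$ where there is one in every weight.

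Our main tool is the modulus of continuity of an inner automorphism, a discrete version of the scales of Ding and Gao \cite{DG}. The device of thinning out a neighbourhood base in order to tame countably many moduli at once appears in \cite{Ding}, and the plan of topologising a free group first and completing it afterwards is that of \cite{Ding,PU}. The new points are that thinning out is the \emph{only} way to tame moduli, and the analysis of what it can achieve for uncountable families.

\section{Metrizable groups and their moduli}

\subsection{Quotients and completions}

Topological groups are assumed to be Hausdorff unless we say otherwise, and $e$ denotes the neutral element. We call $H$ a \emph{quotient} of $G$ if there is an open continuous homomorphism of $G$ onto $H$. We use the following standard facts (see \cite{RD}, and \cite{Brown} for the last one).
\begin{enumerate}
\item A topological group is metrizable if and only if it is first countable.
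\item Every metrizable group $G$ is a dense subgroup of a completely metrizable group $\widehat{G}$ of the same weight, its Ra\u{\i}kov completion, and $\widehat{G}$ is unique up to topological isomorphism.
\item The quotient of a completely metrizable group by a closed normal subgroup is completely metrizable.
\end{enumerate}
We also recall that a metrizable group of weight at most $\kappa$, with $\kappa$ infinite, has a dense subgroup of cardinality at most $\kappa$. The next lemma is well known.

\begin{lemma}\label{lem:completion}
If $H$ is a quotient of the metrizable group $G$, then $\widehat{H}$ is a quotient of $\widehat{G}$.
\end{lemma}
\begin{proof}
Write $H=G/N$, let $\overline{N}$ be the closure of $N$ in $\widehat{G}$, and let $q:\widehat{G}\to\widehat{G}/\overline{N}$ be the quotient map. The restriction of $q$ to $G$ has kernel $N$ and dense image. For $O\subseteq\widehat{G}$ open one has $O\overline{N}=ON$, and therefore $q(O)\cap q(G)=q(O\cap G)$. Hence $q:G\to q(G)$ is open, and $q(G)$ is isomorphic to $H$. Since $\widehat{G}/\overline{N}$ is completely metrizable, it is isomorphic to $\widehat{H}$.
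\end{proof}

\subsection{Filtrations}

We write $\Inc$ for the set of all strictly increasing functions $f:\omega\to\omega$. Note that $\Inc$ is closed under composition, and that $f(n)\ge n$ for $f\in\Inc$. The relation $f\le g$ means that $f(n)\le g(n)$ for all $n$, and $f\le^*g$ means that this holds for all but finitely many $n$.

By a \emph{filtration} of a metrizable group $G$ we mean a base $(U_n)_{n\in\omega}$ of neighbourhoods of $e$ satisfying
\begin{align*}
 U_0&=G, & U_n^{-1}&=U_n, & U_{n+1}U_{n+1}&\subseteq U_n,
\end{align*}
for all $n$. Every metrizable group has one. A function $g\in\Inc$ is a \emph{modulus} of $x\in G$ with respect to $(U_n)_{n\in\omega}$ whenever
\[
 xU_{g(n)}x^{-1}\subseteq U_n\qquad\text{and}\qquad x^{-1}U_{g(n)}x\subseteq U_n,
\]
for all $n$. Since inner automorphisms are continuous, every element has a modulus. Moreover, every $g'\in\Inc$ above a modulus of $x$ is again a modulus of $x$.

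\begin{examples}\label{exs:moduli}
\begin{enumerate}
\item Every $g\in\Inc$ is a modulus of $e$.
\item A metrizable group admits a compatible invariant metric precisely when it has a filtration by conjugation-invariant sets, that is, a filtration for which the identity function is a modulus of every element.
\end{enumerate}
\end{examples}

The moduli depend on the filtration, and they may improve when we pass to a subsequence. To describe this effect, we say that a family $\calG\subseteq\Inc$ \emph{absorbs} a family $\calF\subseteq\Inc$ if there is some $\varphi\in\Inc$ such that
\begin{equation}\label{eq:absorb}
 \forall f\in\calF\;\exists g\in\calG\,.\,f\circ\varphi\le\varphi\circ g.
\end{equation}
This relation resembles the comparison of growth types studied in \cite{BL}; note, however, that here the same function $\varphi$ occurs on both sides.

\begin{lemma}\label{lem:thin}
Let $(V_n)_{n\in\omega}$ be a filtration of $D$ for which every element has a modulus in $\calF$. If $\calG$ absorbs $\calF$, then $D$ has a filtration for which every element has a modulus in $\calG$.
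\end{lemma}
\begin{proof}
Take $\varphi$ as in \eqref{eq:absorb}, and put $W_0=D$ and $W_n=V_{\varphi(n)}$ for $n\ge1$. This is a filtration since $\varphi$ is strictly increasing. Let $f\in\calF$ be a modulus of $x$, and choose $g\in\calG$ with $f\circ\varphi\le\varphi\circ g$. For $n\ge1$,
\[
 x^{\pm1}W_{g(n)}x^{\mp1}\subseteq x^{\pm1}V_{f(\varphi(n))}x^{\mp1}\subseteq V_{\varphi(n)}=W_n,
\]
and for $n=0$ there is nothing to prove.
\end{proof}

\subsection{The cardinal $\theta(\kappa)$}

Recall that $\frb$ is the least cardinality of a subset of $\omega^\omega$ which is unbounded with respect to $\le^*$, and $\frd$ is the least cardinality of a cofinal, or \emph{dominating}, one. Writing $\frc=2^{\aleph_0}$, one has $\aleph_1\le\frb\le\frd\le\frc$ (see \cite{Blass}). In both definitions one can replace $\omega^\omega$ by $\Inc$.

For an infinite cardinal $\kappa$, we define $\theta(\kappa)$ as the least infinite cardinal $\mu$ such that a single family $\calG\subseteq\Inc$ with $|\calG|\le\mu$ absorbs all families $\calF\subseteq\Inc$ with $|\calF|\le\kappa$. Here the function $\varphi$ in \eqref{eq:absorb} is allowed to depend on $\calF$. Clearly, $\theta(\kappa)$ is monotone in $\kappa$.

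\begin{proposition}\label{prop:theta}
Let $\kappa$ be an infinite cardinal. Then $\theta(\kappa)\le\frd$, and
\begin{enumerate}
\item if $\kappa<\frb$, then $\theta(\kappa)=\aleph_0$;
\item if $\kappa\ge\frb$, then $\theta(\kappa)\ge\frb$;
\item if $\kappa\ge\frd$, then $\theta(\kappa)=\frd$.
\end{enumerate}
\end{proposition}
\begin{proof}
Closing a dominating family under addition of constants, we obtain a family of cardinality $\frd$ which is cofinal in $\Inc$ with respect to $\le$. It absorbs every family, with $\varphi$ the identity. Hence $\theta(\kappa)\le\frd$.

Assume that $|\calF|<\frb$, and let $h\in\Inc$ be a $\le^*$-bound of $\calF$. Put $\varphi(0)=0$ and $\varphi(n+1)=h(\varphi(n))+1$. For $f\in\calF$ we have $f(\varphi(n))\le\varphi(n+1)$ for almost all $n$, hence there is some $k$ with $f(\varphi(n))\le\varphi(n+k)$ for all $n$. Therefore the countable family of all translations $n\mapsto n+k$ absorbs $\calF$, which proves (1).

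Finally, \eqref{eq:absorb} implies that every $f\in\calF$ satisfies $f\le f\circ\varphi\le\varphi\circ g$ for some $g\in\calG$. So, if $\calF$ is unbounded, then $\{\varphi\circ g\mid g\in\calG\}$ is unbounded too; and the same holds for dominating families. This gives (2) and (3).
\end{proof}

\section{Projectively universal groups}

\subsection{Free groups with prescribed moduli}

Let $\kappa$ be an infinite cardinal and let $\calG\subseteq\Inc$ be non-empty. We consider the free group $F$ on the set $X=\kappa\times\omega\times\calG$, together with the smallest sequence $(U_n)_{n\in\omega}$ of subsets of $F$ such that, for all $n$,
\begin{enumerate}
\item[(a)] $U_0=F$, $e\in U_n$, and $(\alpha,n,g)\in U_n$ for all $\alpha<\kappa$ and $g\in\calG$;
\item[(b)] $U_n^{-1}\subseteq U_n$ and $U_{n+1}U_{n+1}\subseteq U_n$;
\item[(c)] $x^{\pm1}U_{g(n)}x^{\mp1}\subseteq U_n$ for every $x=(\alpha,m,g)\in X$.
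\end{enumerate}
A smallest such sequence exists because these conditions hold for the constant sequence $F$ and are stable under termwise intersection. By (a) and (b), the sequence is decreasing. Applying (c) letter by letter, we find for every $w\in F$ and every $n$ some $m$ with $wU_mw^{-1}\subseteq U_n$. Hence the sets $U_n$ form a neighbourhood base at $e$ for a group topology on $F$, possibly not Hausdorff, in which the closure of $\{e\}$ is $N=\bigcap_nU_n$. We put
\[
 F(\kappa,\calG)=F/N.
\]
This is a metrizable group of cardinality at most $\max\{\kappa,|\calG|\}$.

\begin{proposition}\label{prop:free}
Let $D$ be a metrizable group with $|D|\le\kappa$ which has a filtration for which every element has a modulus in $\calG$. Then $D$ is a quotient of $F(\kappa,\calG)$.
\end{proposition}
\begin{proof}
Let $(W_n)_{n\in\omega}$ be such a filtration, and write $D=\{d_\alpha\mid\alpha<\kappa\}$. Define a homomorphism $\pi:F\to D$ by
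\[
 \pi(\alpha,n,g)=
 \begin{cases}
  d_\alpha & \text{if $d_\alpha\in W_n$ and $g$ is a modulus of $d_\alpha$},\\
  e & \text{otherwise.}
 \end{cases}
\]
In both cases $\pi(\alpha,n,g)$ belongs to $W_n$ and has modulus $g$. Consequently, the sequence $(\pi^{-1}(W_n))_{n\in\omega}$ satisfies (a), (b) and (c), and minimality gives $\pi(U_n)\subseteq W_n$. Conversely, let $d_\alpha\in W_n$, and let $g\in\calG$ be a modulus of $d_\alpha$. Then $d_\alpha=\pi(\alpha,n,g)\in\pi(U_n)$. We conclude that $\pi(U_n)=W_n$ for all $n$, so that $\pi$ is continuous, open and surjective. It vanishes on $N$ since $\bigcap_nW_n=\{e\}$.
\end{proof}

\subsection{Groups which remember a family of functions}

We turn to the converse, and associate a group $H_\calF$ to every family $\calF\subseteq\Inc$. Let $K$ be the additive group of all functions $v:\Q\to\Z/2\Z$ such that $\supp(v)\cap(-\infty,t)$ is finite for every $t\in\Q$. We topologise $K$ by taking the subgroups
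\[
 V_t=\{v\in K\mid\supp(v)\subseteq[t,\infty)\}\qquad\qquad(t\in\Q)
\]
as a neighbourhood base at $0$. A Cauchy sequence in $K$ is eventually constant on each interval $(-\infty,t)$, and the finitely supported functions are dense. Hence $K$ is a Polish group, and clearly $|K|=\frc$. Every order automorphism $\sigma$ of $\Q$ acts on $K$ by $\sigma v=v\circ\sigma^{-1}$. One has $\sigma V_t=V_{\sigma(t)}$, so $\sigma$ acts as a topological automorphism.

For $f\in\Inc$, let $\sigma_f$ be the order automorphism of $\Q$ which agrees with $f$ on $\omega$, is affine on each interval $[n,n+1]$, and is a translation on $(-\infty,0]$. Let $\calF^+$ consist of the members of $\calF$ and the successor function $n\mapsto n+1$. We write $\Gamma$ for the discrete group generated by $\{\sigma_f\mid f\in\calF^+\}$, and put
\[
 H_\calF=K\rtimes\Gamma
\]
with the product topology. Then $H_\calF$ is a completely metrizable group of weight at most $\max\{\aleph_0,|\calF|\}$ which contains $K$ as an open subgroup. Since $K$ is Abelian, conjugation by an element of the open coset $K\sigma$ does not depend on the element chosen:
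\begin{equation}\label{eq:conj}
 hvh^{-1}=\sigma v\qquad\text{for all $h\in K\sigma$ and $v\in K$.}
\end{equation}
This will allow us to work with the moduli of a dense set only.

\begin{proposition}\label{prop:converse}
Let $G$ be a metrizable group of weight at most $\mu$, with $\mu$ infinite. There is a family $\calG\subseteq\Inc$ with $|\calG|\le\mu$ which absorbs every family $\calF$ for which there exists a continuous homomorphism of $G$ onto $H_\calF$ whose kernel is not open.
\end{proposition}
\begin{proof}
Fix a filtration $(U_n)_{n\in\omega}$ of $G$ and a dense set $D\subseteq G$ with $|D|\le\mu$. For each $d\in D$ choose a modulus $g_d$ of $d$ with $g_d(n)>n$ for all $n$. For $c\in D$ and $m\in\omega$, define $s_{c,m}\in\Inc$ by
\begin{align*}
 s_{c,m}(0)&=m, & s_{c,m}(k+1)&=g_c(s_{c,m}(k)).
\end{align*}
We show that $\calG=\{g_d\circ s_{c,m}\mid c,d\in D,\,m\in\omega\}$ has the required property.

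Let $\pi:G\to H_\calF$ be a continuous surjective homomorphism whose kernel is not open. By continuity, $\pi(U_m)\subseteq V_0$ for some $m$. No set $\pi(U_n)$ is trivial and $\bigcap_kV_k$ is trivial, so for $n\ge m$ we can put
\[
 \rho(n)=\max\{k\in\omega\mid\pi(U_n)\subseteq V_k\}.
\]
Note that $\rho$ is non-decreasing.

Let $f\in\calF^+$. The set $\pi^{-1}(K\sigma_f)$ is open and non-empty, hence it contains some $d\in D$. For $n\ge m$ we have $\pi(U_{g_d(n)})\subseteq K$ and $d^{-1}U_{g_d(n)}d\subseteq U_n$. Using \eqref{eq:conj}, we obtain
\[
 \pi(U_{g_d(n)})\subseteq\sigma_f\,\pi(U_n)\subseteq\sigma_fV_{\rho(n)}=V_{f(\rho(n))},
\]
that is,
\begin{equation}\label{eq:rho}
 f(\rho(n))\le\rho(g_d(n))\qquad\text{for all $n\ge m$.}
\end{equation}
Applied to the successor function, this yields some $c\in D$ with $\rho(g_c(n))>\rho(n)$ for all $n\ge m$. Put $s=s_{c,m}$. Then $\varphi=\rho\circ s$ is strictly increasing. Finally, for $f\in\calF$, with $d$ as in \eqref{eq:rho}, and for all $k\in\omega$,
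\[
 f(\varphi(k))\le\rho(g_d(s(k)))\le\rho(s(g_d(s(k))))=\varphi((g_d\circ s)(k)).\qedhere
\]
\end{proof}

\subsection{The criterion}

Putting the two constructions together, we arrive at our main result.

\begin{theorem}\label{thm:main}
For infinite cardinals $\kappa\le\mu$, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] $\theta(\kappa)\le\mu$.
\item[(ii)] Some metrizable group of cardinality at most $\mu$ has all metrizable groups of cardinality at most $\kappa$ as quotients.
\item[(iii)] Some completely metrizable group of weight at most $\mu$ has all completely metrizable groups of weight at most $\kappa$ as quotients.
\item[(iv)] Some metrizable group of weight at most $\mu$ admits a continuous homomorphism onto each completely metrizable group of weight at most $\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and let $\calG$ with $|\calG|\le\mu$ absorb all families of cardinality at most $\kappa$. Let $D$ be a metrizable group with $|D|\le\kappa$. Choosing a filtration of $D$ and one modulus for each element, we obtain a family which is absorbed by $\calG$. By Lemma \ref{lem:thin} and Proposition \ref{prop:free}, $D$ is a quotient of $F(\kappa,\calG)$. This proves (ii).

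Let now $G$ be a group as in (ii). A completely metrizable group of weight at most $\kappa$ is the completion of a subgroup of cardinality at most $\kappa$, hence it is a quotient of $\widehat{G}$ by Lemma \ref{lem:completion}. Since $\widehat{G}$ has weight at most $\mu$, we get (iii). It is clear that (iii) implies (iv).

Finally, let $G$ be a group as in (iv). If $\mu\ge\frc$, then (i) holds by Proposition \ref{prop:theta}, so assume $\mu<\frc$. For each $\calF\subseteq\Inc$ with $|\calF|\le\kappa$ there is a continuous homomorphism of $G$ onto $H_\calF$. Its kernel has index at least $\frc$, whereas open subgroups of $G$ have index at most $\mu$. Hence the kernel is not open, and Proposition \ref{prop:converse} gives (i).
\end{proof}

A group which has the discrete group of cardinality $\kappa$ as a quotient has weight at least $\kappa$. Therefore the least weight of a group as in (iii) is $\max\{\kappa,\theta(\kappa)\}$. Let us say for short that \emph{there is a projectively universal group of weight $\kappa$} if the class of completely metrizable groups of weight at most $\kappa$ has a projectively universal member. Taking $\mu=\kappa$ and using Proposition \ref{prop:theta}, we find

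\begin{corollary}\label{cor:existence}
There is a projectively universal group of weight $\kappa$ if and only if $\theta(\kappa)\le\kappa$. This is the case whenever $\kappa<\frb$ or $\kappa\ge\frd$, in particular for all $\kappa\ge\frc$.
\end{corollary}

\begin{examples}
\begin{enumerate}
\item For $\kappa=\aleph_0$ we recover the theorems of \cite{Ding} and \cite{PU}. By the proof of Proposition \ref{prop:theta}, one can take for $\calG$ the family of all translations $n\mapsto n+k$.
\item If $\frb=\frd$, then there are projectively universal groups of all infinite weights. This holds under the Continuum Hypothesis and under Martin's Axiom.
\end{enumerate}
\end{examples}

\begin{remark}
Theorem \ref{thm:main} remains true if all groups in it are required to be non-archimedean, that is, to have a neighbourhood base at $e$ consisting of subgroups. For the construction, add the condition $U_nU_n\subseteq U_n$ to (b) and use filtrations by subgroups; the filtration produced in Lemma \ref{lem:thin} is then again of this kind. Being non-archimedean passes to subgroups and to completions. For the converse, just note that $H_\calF$ is non-archimedean.
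\end{remark}

\section{The weights between $\frb$ and $\frd$}

It remains to consider cardinals $\kappa$ with $\frb\le\kappa<\frd$, and here we use forcing. We refer to \cite{Kunen} for the basic facts on Cohen forcing and on finite support iterations. The ground model is denoted by $\ground$, and stronger conditions are smaller.

\subsection{Example: the Cohen model}

\begin{theorem}\label{thm:cohen}
Let $\lambda\ge\aleph_2$ be a cardinal with $\lambda^{\aleph_0}=\lambda$. After adding $\lambda$ Cohen reals one has $\theta(\aleph_1)=\frc=\lambda$. Hence, in this model, there is a projectively universal group of uncountable weight $\kappa$ if and only if $\kappa\ge\frc$.
\end{theorem}
\begin{proof}
Let $\gen$ be generic for $\Fn(\lambda\times\omega,\omega)$, and for $I\subseteq\lambda$ in $\ground$ write $\gen_I$ for its restriction to $I\times\omega$. Cardinals are preserved, and $\frc=\lambda$ in $\ground[\gen]$. Let $c_\xi$ be the $\xi$-th Cohen real, and define $f_\xi\in\Inc$ by $f_\xi(n)=\sum_{i\le n}(c_\xi(i)+1)$.

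Let $\calG\subseteq\Inc$ be a family in $\ground[\gen]$ with $|\calG|<\lambda$. By the countable chain condition, $\calG\subseteq\ground[\gen_I]$ for some $I\in\ground$ with $|I|<\lambda$. Choose in $\ground$ a set $J\subseteq\lambda\setminus I$ of cardinality $\aleph_1$, and suppose that $\calG$ absorbs $\{f_\xi\mid\xi\in J\}$ by means of $\varphi$. There is a countable $I'\in\ground$ with $\varphi\in\ground[\gen_{I'}]$. Take $\xi\in J\setminus I'$, and $g\in\calG$ with $f_\xi\circ\varphi\le\varphi\circ g$. Then
\[
 c_\xi\le f_\xi\le f_\xi\circ\varphi\le\varphi\circ g\in\ground[\gen_{I\cup I'}],
\]
which is impossible since $c_\xi$ is a Cohen real over $\ground[\gen_{I\cup I'}]$. Therefore $\theta(\aleph_1)\ge\lambda$. By monotonicity and Proposition \ref{prop:theta}, $\theta(\kappa)=\frc$ for all uncountable $\kappa$, and Corollary \ref{cor:existence} applies.
\end{proof}

By Theorem \ref{thm:main}, the failure is a strong one: in this model no metrizable group of weight less than $\frc$, complete or not, can be mapped by continuous homomorphisms onto all completely metrizable groups of weight $\aleph_1$. Comparing with the Continuum Hypothesis, we obtain

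\begin{corollary}
If ZFC is consistent, then the existence of a projectively universal group of weight $\aleph_1$ is independent of ZFC. The same is true of the existence of a projectively universal member in the class of metrizable groups of cardinality at most $\aleph_1$.
\end{corollary}

\subsection{Absorbing without dominating}

In view of Theorem \ref{thm:cohen} one might expect that there is never a projectively universal group of weight $\kappa$ for $\frb\le\kappa<\frd$. To refute this we need a function $\varphi$ which makes very long jumps, but only at sparse places that can be located by a function from the ground model. For an infinite set $A\subseteq\omega$, put
\[
 \nu_A(n)=\min\{a\in A\mid a>n\}.
\]

\begin{lemma}\label{lem:step}
Assume the Continuum Hypothesis, and let $\calA$ be a family of infinite subsets of $\omega$ such that $\{\nu_A\mid A\in\calA\}$ is unbounded. There is a $\sigma$-centred forcing $\QQ$ of cardinality $\aleph_1$ which adds a function $\varphi\in\Inc$ such that
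\begin{enumerate}
\item for every old $f\in\Inc$ there is some $A\in\calA$ with $f\circ\varphi\le^*\varphi\circ\nu_A$;
\item $\varphi\not\le^*h$ for every old $h\in\omega^\omega$;
\item $\{\nu_A\mid A\in\calA\}$ is still unbounded in the extension.
\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate $\Inc=\{f_\alpha\mid\alpha<\omega_1\}$ and the set of hereditarily countable sets $H(\omega_1)=\{z_\alpha\mid\alpha<\omega_1\}$. By recursion on $\alpha<\omega_1$, choose first a countable elementary submodel $N_\alpha$ of $H(\omega_2)$ containing the sequences $(f_\gamma,z_\gamma)_{\gamma\le\alpha}$ and $(A_\gamma)_{\gamma<\alpha}$, and then a set $A_\alpha\in\calA$ such that $\nu_\alpha=\nu_{A_\alpha}$ satisfies
\begin{equation}\label{eq:unbounded}
 \nu_\alpha\not\le^*L\qquad\text{for all $L\in N_\alpha\cap\omega^\omega$.}
\end{equation}
This is possible since $N_\alpha\cap\omega^\omega$ is bounded. Note that $f_\gamma,z_\gamma\in N_\alpha$ for $\gamma\le\alpha$, and $A_\gamma\in N_\alpha$ for $\gamma<\alpha$.

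By a \emph{stem} we mean a non-empty, finite, strictly increasing sequence of natural numbers. Given stems $s\subseteq t$ and a set $E\subseteq\omega_1$, we say that $t$ \emph{obeys $E$ over $s$} if
\[
 t(n)\ge f_\alpha(t(n-1))\qquad\text{for all $\alpha\in E$ and all $n\in A_\alpha$ with $|s|\le n<|t|$.}
\]
If $t$ obeys $E$ over $s$ and $u$ obeys $E$ over $t$, then $u$ obeys $E$ over $s$. The conditions of $\QQ$ are the pairs $q=(s_q,E_q)$ consisting of a stem and a finite subset of $\omega_1$, and
\[
 (t,E')\le(s,E):\iff s\subseteq t,\; E\subseteq E'\text{ and $t$ obeys $E$ over $s$.}
\]
Finitely many conditions with the same stem have a common extension, so $\QQ$ is $\sigma$-centred. Let $\varphi$ be the union of the stems in the generic filter. Every condition can be extended by appending any sufficiently large number to its stem, hence $\varphi\in\Inc$ and (2) holds. For each $\alpha$, the generic filter contains a condition $(s,E)$ with $\alpha\in E$. For $k\ge|s|$ and $n=\nu_\alpha(k)$ we then have
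\[
 f_\alpha(\varphi(k))\le f_\alpha(\varphi(n-1))\le\varphi(n),
\]
which proves (1).

To prove (3), let $\dot h$ be a name for an element of $\omega^\omega$. For each $k$ fix a maximal antichain of conditions deciding $\dot h(k)$. Let $T$ be the set of all triples $(k,j,q)$ where $q$ lies in the $k$-th antichain and forces $\dot h(k)=j$. Then $T$ is hereditarily countable. Choose $\beta<\omega_1$ so large that $T=z_\gamma$ for some $\gamma\le\beta$, and that $E_q\subseteq\beta$ for all $(k,j,q)\in T$. We show that $\QQ$ forces $\nu_\beta\not\le^*\dot h$.

To this end, fix a condition $(s,E)$ and some $m\in\omega$; we may assume that $\beta\in E$. Call a stem $t$ \emph{decisive} if there is some $(k,j,q)\in T$ with
\begin{align*}
 k&\ge m, & j&<\nu_\beta(k), & (t,E_q)&\le q.
\end{align*}
It is enough to find a decisive stem $t$ which obeys $E$ over $s$, because then $(t,E\cup E_q)$ extends $(s,E)$ and forces $\dot h(k)<\nu_\beta(k)$. Put $R=E\cap\beta$, list $E\setminus R$ as $\beta=\alpha_0<\alpha_1<\dots<\alpha_r$, and put $R_i=R\cup\{\alpha_0,\dots,\alpha_i\}$. We prove by induction on $i\le r$:
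\begin{equation}\label{eq:claim}
 \text{for every stem $u$ there is a decisive stem which obeys $R_i$ over $u$.}
\end{equation}
Since $R_r=E$, this will finish the proof.

Fix $i$ and $u$. For $n\ge|u|$, let $u_n$ be the extension of $u$ of length $n+1$ defined by
\[
 u_n(l)=1+\max\{f_\alpha(u_n(l-1))\mid\alpha\in R_i\}\qquad\qquad(|u|\le l\le n).
\]
Then $u_n$ obeys $R_i$ over $u$. The definition of $u_n$ does not mention $A_{\alpha_i}$, and so the sequence $(u_n)_n$ belongs to $N_{\alpha_i}$. The functions $L$ below are defined for $n\ge|u|$, and we let them be $0$ elsewhere.

Assume first that $i=0$. For each $n\ge|u|$, the condition $(u_n,R)$ is compatible with a member of the $n$-th antichain. Hence there are $(n,j,q)\in T$ and a stem $t$ which obeys $R$ over $u_n$ and satisfies $(t,E_q)\le q$. Let $L(n)$ be the least value of $\max\{j,|t|\}$ among all such choices. Since $R$ and all the sets $E_q$ are subsets of $\beta$, the function $L$ is definable from parameters in $N_\beta$, and therefore $L\in N_\beta$. By \eqref{eq:unbounded}, there is some $n\ge\max\{m,|u|\}$ with $\nu_\beta(n)>L(n)$. Take $j$, $q$ and $t$ realising $L(n)$. Then $j<\nu_\beta(n)$, so $t$ is decisive. Moreover, $|t|<\nu_\beta(n)$, so no element $l$ of $A_\beta$ satisfies $|u_n|\le l<|t|$. Thus $t$ obeys $R_0$ over $u_n$, and hence over $u$.

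Assume now that $i>0$. By the induction hypothesis, for each $n\ge|u|$ there is a decisive stem which obeys $R_{i-1}$ over $u_n$; let $L(n)$ be the least length of such a stem. This definition involves only sets $A_\alpha$ with $\alpha<\alpha_i$, and therefore $L\in N_{\alpha_i}$. By \eqref{eq:unbounded}, there is some $n\ge|u|$ with $\nu_{\alpha_i}(n)>L(n)$. Let $t$ be a stem realising $L(n)$. No element $l$ of $A_{\alpha_i}$ satisfies $|u_n|\le l<|t|$, so $t$ obeys $R_i$ over $u_n$, and hence over $u$. This proves \eqref{eq:claim}.
\end{proof}

In order to iterate Lemma \ref{lem:step} we need two further facts. The second one is a special case of a preservation theorem of Judah and Shelah \cite{JS} (see also \cite{BJ}), and we include its short proof for the convenience of the reader.

\begin{lemma}\label{lem:next}
In any forcing extension of $\ground$, the set $\omega^\omega\cap\ground$ is unbounded if and only if the set of all $\nu_A$, with $A\in\ground$ an infinite subset of $\omega$, is unbounded.
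\end{lemma}
\begin{proof}
One implication is trivial. Suppose that $h\in\Inc$ bounds all these functions $\nu_A$, and let $g\in\Inc\cap\ground$. Put $a_0=0$, $a_{i+1}=g(a_i)+1$ and $A=\{a_i\mid i\in\omega\}$. If $a_i\le n<a_{i+1}$, then $g(n)<a_{i+2}=\nu_A(\nu_A(n))$. Hence $g\le^*h\circ h$.
\end{proof}

\begin{lemma}\label{lem:limit}
Assume that the Continuum Hypothesis holds in $\ground$, and let $(\PP_\xi)_{\xi\le\delta}$ be a finite support iteration of ccc forcings, with $\delta$ a limit ordinal. If every $\PP_\xi$ with $\xi<\delta$ forces that $\omega^\omega\cap\ground$ is unbounded, then so does $\PP_\delta$.
\end{lemma}
\begin{proof}
If $\cf\delta>\omega$, then every new real appears at an earlier stage. Let $\cf\delta=\omega$, and fix in $\ground$ a $\le^*$-increasing dominating sequence $(g_\alpha)_{\alpha<\omega_1}$. Suppose that some condition forces $\dot h$ to bound all $g_\alpha$. For each $\alpha$, choose $p_\alpha\in\PP_\delta$ and $m_\alpha\in\omega$ such that $p_\alpha$ forces $g_\alpha(n)\le\dot h(n)$ for all $n\ge m_\alpha$. There are $\xi<\delta$, $m\in\omega$ and an uncountable set $S\subseteq\omega_1$ such that $p_\alpha\in\PP_\xi$ and $m_\alpha=m$ for all $\alpha\in S$. By the countable chain condition, there is a $\PP_\xi$-generic filter $\gen$ for which $S'=\{\alpha\in S\mid p_\alpha\in\gen\}$ is cofinal in $\omega_1$. In $\ground[\gen]$, let $h(n)$ be the least value which is forced for $\dot h(n)$ by a condition of $\PP_\delta$ whose restriction to $\xi$ lies in $\gen$. Such a condition is compatible with $p_\alpha$ for all $\alpha\in S'$, hence $g_\alpha(n)\le h(n)$ for $\alpha\in S'$ and $n\ge m$. Therefore $h$ bounds $\omega^\omega\cap\ground$, a contradiction.
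\end{proof}

\subsection{Example: universal groups of all weights with $\frb<\frd$}

Assume that the Continuum Hypothesis holds in $\ground$, and let $\calA$ be the family of all infinite subsets of $\omega$ in $\ground$. We define a finite support iteration $(\PP_\xi)_{\xi\le\omega_2}$ by forcing at each stage $\xi<\omega_2$ with the poset which Lemma \ref{lem:step} provides for $\calA$, and we write $\varphi_\xi$ for the function added there. The hypotheses of that lemma are satisfied at every stage. In fact, $\PP_\xi$ is ccc and has a dense subset of cardinality at most $\aleph_1$ for $\xi<\omega_2$, so the Continuum Hypothesis is preserved. Furthermore, $\{\nu_A\mid A\in\calA\}$ stays unbounded, by Lemma \ref{lem:step} at successor stages and by Lemmas \ref{lem:next} and \ref{lem:limit} at limit stages.

Consider now the extension by $\PP_{\omega_2}$. Here cardinals are preserved and $\frc\le\aleph_2$. The reals of $\ground$ are unbounded by Lemma \ref{lem:limit}, hence $\frb=\aleph_1$. Every family $\calF\subseteq\Inc$ of cardinality at most $\aleph_1$ is contained in the extension by some $\PP_\xi$ with $\xi<\omega_2$. No member of $\calF$ dominates $\varphi_\xi$, and therefore $\frd=\frc=\aleph_2$. On the other hand, for each $f\in\calF$ there are $A\in\calA$ and $m\in\omega$ such that $f(\varphi_\xi(k))\le\varphi_\xi(\nu_A(k))$ for all $k\ge m$. The function
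\[
 g(k)=\nu_A(k+m)+k
\]
belongs to $\Inc\cap\ground$, and for all $k\in\omega$ we have
\[
 f(\varphi_\xi(k))\le f(\varphi_\xi(k+m))\le\varphi_\xi(\nu_A(k+m))\le\varphi_\xi(g(k)).
\]
Thus the family $\Inc\cap\ground$, of cardinality $\aleph_1$, absorbs $\calF$; and we conclude that $\theta(\aleph_1)\le\aleph_1$. Together with Corollary \ref{cor:existence}, this proves

\begin{theorem}\label{thm:middle}
If ZFC is consistent, then it is consistent that $\frb=\aleph_1$, $\frd=\frc=\aleph_2$, and there are projectively universal groups of all infinite weights.
\end{theorem}

\begin{remark}
For $\lambda=\aleph_2$, the model of Theorem \ref{thm:cohen} also satisfies $\frb=\aleph_1$ and $\frd=\frc=\aleph_2$, by Proposition \ref{prop:theta}. Hence the values of $\frb$, $\frd$ and $\frc$ do not decide whether there is a projectively universal group of weight $\aleph_1$, and the cardinal $\theta(\kappa)$ in Theorem \ref{thm:main} cannot be replaced by an expression in $\kappa$ and these three cardinals.
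\end{remark}

\end{document}
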